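\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vk}{\vec{\kappa}}
\newcommand{\V}{\vec{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{#1 Step:} \underline{#2}\par\smallskip}

\begin{document}

\title{Convergence or energy decay for the Willmore-Helfrich\\
flow of curves with natural boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$-gradient flow of the Willmore-Helfrich energy for open curves in $\R^n$ with natural boundary conditions. The endpoints and the real coefficient $\lambda$ of the length are arbitrary. Every solution is global, and either it converges smoothly to a critical point or its length tends to infinity. The main result concerns $\lambda=0$: if the length diverges, then the bending energy tends to zero like a power of time, with a universal exponent and no smallness assumption. The same decay holds for the free elastic flow of every closed curve in $\R^n$.
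\end{abstract}

\section{Introduction}\label{S1}

Let $I=(0,1)$ and let $f:\bar I\to\R^n$, $n\ge2$, be a regular curve with arc-length $s$, unit tangent $\tau=\partial_sf$ and curvature vector $\vk=\partial_s\tau$. Its bending energy and its length are
\[
\E=\frac12\int_I|\vk|^2\,ds,\qquad \Len=\int_Ids .
\]
Given $\zeta\in\R^n$ and $\lambda\in\R$, its Willmore-Helfrich energy is
\begin{equation}\label{energy}
W_\lambda=\E-\int_I\ip{\vk}{\zeta}\,ds+\lambda\Len=\E-[\ip{\tau}{\zeta}]_0^1+\lambda\Len .
\end{equation}
We consider the $L^2$-gradient flow of $W_\lambda$ with fixed endpoints and natural boundary conditions,
\begin{equation}\label{flow}
\left\{\begin{array}{l}
\partial_tf=\V:=-\nabla_s^2\vk-\frac12|\vk|^2\vk+\lambda\vk,\\[2pt]
f(t,0)=f_-,\quad f(t,1)=f_+,\\[2pt]
\vk=\zeta-\ip{\zeta}{\tau}\tau\quad\mbox{for }x\in\{0,1\},\\[2pt]
f(0,\cdot)=f_0 .
\end{array}\right.
\end{equation}
Here $\nabla_s$ is the normal part of $\partial_s$.

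Dall'Acqua and Pozzi \cite{DP} proved that \eqref{flow} has a global solution when $\lambda\ge0$ and $f_-\ne f_+$. For $\lambda>0$ they also obtained convergence to critical points along sequences of times, after reparametrization. Their work builds on that of Dziuk, Kuwert and Sch\"atzle \cite{DKS} for closed curves and of Lin \cite{Lin} for clamped curves.

When the length is penalized or fixed, convergence of the whole flow is now known in many settings. See \cite{NO} for open planar curves, \cite{DPS,RS} for clamped curves, and \cite{MP} for closed curves.

Much less is known for $\lambda=0$, because the curve may then expand without bound. For closed curves, the general estimate of \cite{DKS} says that the length grows at most linearly in time. The known self-similar solutions, among them the infinitely many found in \cite{AW2}, have $\Len\sim t^{1/4}$ and $\E\sim t^{-1/4}$. Miura and Wheeler \cite{MW} established these rates for planar curves close to a multiply covered circle, and asked whether the length can ever grow differently. Further results near circles are in \cite{AW1,Nov}. For planar curves between two parallel lines, \cite{DGNWW} proves convergence below an energy threshold and conjectures that the solutions of unbounded length become self-similar. To our knowledge it was not known, for open or for closed curves, whether the bending energy of an arbitrary solution of unbounded length tends to zero.

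Our main result gives the long-time behaviour of \eqref{flow} for all values of the parameters.

\begin{teo}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $\lambda\in\R$ and $f_-,f_+,\zeta\in\R^n$ be arbitrary. Let $f_0$ be a smooth regular curve that satisfies the boundary conditions in \eqref{flow} and the compatibility conditions of \cite[Appendix D]{DP}. Then \eqref{flow} has a smooth solution for all $t\ge0$, and exactly one of the following alternatives holds as $t\to\infty$.
\begin{enumerate}
\item[(i)] The curves $f(t,\cdot)$ converge in $C^\infty(\bar I)$, without reparametrization, to a regular critical point of $W_\lambda$.
\item[(ii)] $\lambda=0$, and for $t\ge1$ and $k\in\mathbb{N}_0$
\begin{gather}
\E\le Ct^{-\varepsilon},\qquad \|\partial_s^k\vk\|_{L^\infty}\le C_kt^{-\varepsilon},\label{decay}\\
C^{-1}t^{\varepsilon}\le\Len\le Ct^{\frac12-\varepsilon},\qquad \|f\|_{L^\infty}\le Ct^{\frac13-\varepsilon},\label{growth}
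\end{gather}
with constants depending on the solution. If $\zeta\ne0$, each of $\tau(t,0)$ and $\tau(t,1)$ converges to $\zeta/|\zeta|$ or to $-\zeta/|\zeta|$. In particular $W_0$ tends to one of the numbers $-2|\zeta|$, $0$, $2|\zeta|$.
\item[(iii)] $\lambda<0$, $\Len\to\infty$ and $W_\lambda\to-\infty$.
\end{enumerate}
\end{teo}

Thus the flow always converges if $\lambda>0$. If $\lambda=0$, alternative (ii) does occur, for every choice of $f_\pm$ and $\zeta$ (Remark \ref{remex}). Its proof is the main contribution of this paper, and it applies to closed curves too.

\begin{teo}\label{closed}
There are absolute constants $\varepsilon>0$ and $C_*$ with the following property. Let $f:[0,\infty)\times\mathbb{S}^1\to\R^n$ be a smooth family of regular closed curves with $\partial_tf=-\nabla_s^2\vk-\frac12|\vk|^2\vk$, initial length $\Len_0$ and initial energy $\E_0$. Then for all $t\ge0$
\[
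\E\le C_*\E_0\Big(1+\frac{t}{\Len_0^4}\Big)^{-\varepsilon},\qquad
\Len\le C_*\E_0\Len_0^2\Big(1+\frac{t}{\Len_0^4}\Big)^{\frac12-\varepsilon}.
\]
Moreover $\|f\|_{L^\infty}=O(t^{\frac13-\varepsilon})$ as $t\to\infty$.
\end{teo}

Our exponent is small and we do not compute it. We do not reach the rates $\E=O(t^{-1/4})$ and $\Len=O(t^{1/4})$ of the self-similar solutions, so the question of \cite{MW} remains open. Remark \ref{remsharp} shows that $\Len=O(t^{1/4})$ would follow from a bound on the total curvature.

Let us describe the difficulty. Along the flow with $\lambda=0$ the dissipation $D=\int|\V|^2ds$ is integrable in time, and this gives $\Len=o(t^{1/2})$. A scaling argument gives $D\ge c\,\E^2/\Len^3$ for long curves. These facts leave room for a solution whose energy stays positive. Such a curve could contain long, slowly modulated pieces of oscillating elasticae, which store energy and dissipate very little of it. We have to show that their wavelength cannot increase unless a definite part of their energy is lost.

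To this end we attach a length scale $r$ to each point of the curve, and we weight the energy density with a function comparable to
\[
\Big(1+\frac{r^2(|f|^2+r^2)}{t}\Big)^{\delta},\qquad 0<\delta\ll1 .
\]
Where the quotient is large, the explicit dependence on $t$ makes the weight decrease. The energy in the remaining region is controlled by an inequality of Hardy type (Lemma \ref{hardy}). The obstacle is the time derivative of the length scale. It produces a term that is linear in $\V$ and cannot be absorbed by the dissipation. We cancel this term with a corrector built from the identity \eqref{key} below (Lemma \ref{mono}).

Several ingredients are classical. The identity \eqref{key} expresses the balance of force and torque for elasticae, see \cite{LS}. The covering and smoothing in Section \ref{S3} follow Whitney's construction, see \cite[Chapter VI]{Stein}. Localized energy estimates for fourth order flows appear in \cite{KS}. Alternative (i) follows the scheme of \L ojasiewicz and Simon \cite{Simon}, as do \cite{DPS,MP,RS}.

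Section \ref{S2} contains the notation and some geometrical identities. The length scale is constructed in Section \ref{S3}, and the weighted inequalities are derived in Section \ref{S4}. Both theorems are proved in Section \ref{S5}. The gradient inequality needed for (i) is proved in the Appendix.

\section{Preliminaries and geometrical Lemmas}\label{S2}

\subsection{Preliminaries and Notation}

We place the origin at $f_-$ and set $\ell=|f_+-f_-|$. At a fixed time we label the points of the curve by $s\in[0,\Len]$, but $\partial_t$ is always taken at fixed $x$. Unless otherwise indicated, integrals are taken over the whole curve with respect to arc-length.

We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Absolute constants do not depend on $n$, on the solution, or on the parameter $\delta$ of Section \ref{S4}. The plain letter $C$ denotes constants that may depend on the solution.

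From \cite[Lemma 2.1 and the proof of Lemma A.2]{DP} we recall
\begin{gather}
\partial_t(ds)=-\ip{\vk}{\V}ds,\qquad \partial_t\partial_s-\partial_s\partial_t=\ip{\vk}{\V}\partial_s,\label{comm}\\
\frac{d}{dt}W_\lambda=-D,\qquad D:=\int|\V|^2 .\label{diss}
\end{gather}
In particular
\begin{equation}\label{dL}
\Big|\frac{d}{dt}\Len\Big|\le(2\E D)^{1/2}.
\end{equation}
As in \cite{DP}, we rely on standard parabolic theory for short-time existence. We also use the a priori estimates of that paper, in the following form.

\begin{prop}[\cite{DP}]\label{apriori}
Let $f$ be a smooth solution of \eqref{flow} on $[0,T)$, $T\le\infty$, with $\inf\Len>0$ and $\sup\E<\infty$. Then $\|\nabla_t^{k+1}f\|_{L^2}$ and $\|\partial_s^k\vk\|_{L^2}$ are bounded on $[0,T)$ for every $k\in\mathbb{N}_0$, where $\nabla_t$ is the normal part of $\partial_t$. If $T<\infty$, the solution extends beyond $T$.
\end{prop}

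This is the content of the second to eighth steps in \cite[Section 5]{DP}. The hypotheses $\lambda\ge0$ and $f_-\ne f_+$ serve there to obtain the two bounds that we have assumed. In those steps $\lambda$ is only a coefficient of lower order terms, which can be estimated with $|\lambda|$ in place of $\lambda$. By Sobolev's inequality on arcs of length $\inf\Len$, the norms $\|\partial_s^k\vk\|_{L^\infty}$ are bounded as well.

\subsection{Geometrical Lemmas}

For $u,v\in\R^n$ let $u\wedge v$ be the skew-symmetric map $w\mapsto\ip{v}{w}u-\ip{u}{w}v$. We define the energy density, the force and the bending moment by
\[
e=\tfrac12|\vk|^2,\qquad J=\nabla_s\vk+e\tau=\partial_s^2\tau+3e\tau,\qquad B=\tau\wedge\vk .
\]
Note that $e=\ip{J}{\tau}\le|J|$ and $|\partial_s\vk|\le2|J|$.

\begin{lemma}\label{ident}
We have $\V=-\partial_s(J-\lambda\tau)$, $\partial_sB=\tau\wedge J$ and
\begin{equation}\label{key}
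(e+\partial_sB)J=|J|^2\tau .
\end{equation}
Along the flow with $\lambda=0$,
\begin{align}
\partial_t(\tau\,ds)&=\partial_s\V\,ds,\label{evtau}\\
\partial_t(e\,ds)&=\big(\partial_s^2\ip{\vk}{\V}-2\partial_s\ip{J}{\V}-|\V|^2\big)ds,\label{eve}\\
\partial_tB&=\partial_s^2(\tau\wedge\V)-3\partial_s(\vk\wedge\V)+2\,\partial_s\vk\wedge\V+3\ip{\vk}{\V}B.\label{evB}
\end{align}
\end{lemma}

\begin{proof}
Differentiation gives $\partial_sJ=\nabla_s^2\vk+e\vk$ and $\partial_sB=\tau\wedge\partial_s\vk=\tau\wedge J$. Since $(\tau\wedge J)J=|J|^2\tau-eJ$, we obtain \eqref{key}. Formula \eqref{evtau} holds because $\tau\,ds=\partial_xf\,dx$.

By \eqref{comm},
\[
\partial_t\tau=\partial_s\V+\ip{\vk}{\V}\tau=\nabla_s\V,\qquad \partial_t\vk=\partial_s\partial_t\tau+\ip{\vk}{\V}\vk .
\]
Hence $\partial_t(e\,ds)=(\ip{\vk}{\nabla_s^2\V}+e\ip{\vk}{\V})ds$, and \eqref{eve} follows from
\[
\ip{\vk}{\nabla_s^2\V}=\partial_s^2\ip{\vk}{\V}-2\partial_s\ip{\nabla_s\vk}{\V}+\ip{\nabla_s^2\vk}{\V}.
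\]
The same formulas give $\partial_tB=\partial_s(\tau\wedge\partial_s\V)+2\,\partial_s\V\wedge\vk+3\ip{\vk}{\V}B$, which is \eqref{evB} by the product rule.
\end{proof}

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(a)] If $\Len\ge2\ell$, then $\E\Len\ge\frac18$.
\item[(b)] On every arc $\Gamma$ of length $h$,
\[
\sup_\Gamma|J|\lesssim|\lambda|+h^{-2}+h^{-1}\int_\Gamma e+\int_\Gamma|\V| .
\]
\item[(c)] There is an absolute constant $C_0\ge2$ such that, if $\lambda=0$ and $\Len\ge C_0\ell$, then $\E^2\lesssim\Len^3D$ and
\begin{equation}\label{Jbound}
\|J\|_{L^\infty}\lesssim h^{-2}+h^{-1}\E+(hD)^{1/2}\qquad\mbox{for every }h>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha=\int|\vk|$. Then $|\tau-\tau(0)|\le\alpha$, so $\ell\ge(1-\alpha)\Len$. Therefore $\frac14\le\alpha^2\le2\E\Len$.

(b) Average $J-\lambda\tau=\partial_s^2\tau+(3e-\lambda)\tau$ against a smooth bump function in $\Gamma$, and integrate by parts twice. The average is $\lesssim|\lambda|+h^{-2}+h^{-1}\int_\Gamma e$. The oscillation of $J-\lambda\tau$ on $\Gamma$ is at most $\int_\Gamma|\V|$.

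(c) By (a) and (b), $\|J\|_{L^\infty}\lesssim\E/\Len+(\Len D)^{1/2}$. Moreover
\begin{equation}\label{virial}
\E=\int\ip{J-J(0)}{\tau}+\ip{J(0)}{f_+-f_-}\le\Len^{3/2}D^{1/2}+\ell\|J\|_{L^\infty}.
\end{equation}
If $C_0$ is large we get $\E\lesssim\Len^{3/2}D^{1/2}$, and hence $\|J\|_{L^\infty}\lesssim(\Len D)^{1/2}$. This proves \eqref{Jbound} for $h\ge\Len$. For $h<\Len$ use (b).
\end{proof}

\section{A local length scale}\label{S3}

In this section and the next, $\lambda=0$, and we consider times $t>0$ with $t\ge\ell^4$ and $\Len\ge C_0\ell$. In particular $\E>0$. All our constructions respect the scaling $(f,t)\mapsto(\mu f,\mu^4t)$. When we say that we normalize some length to be $1$, we apply this scaling with a constant factor $\mu$, chosen at the time under consideration.

\subsection{Definition and first estimates}

Let $b(y)=(1-y^2)_+$ and
\[
N(s,h)=h\int b\Big(\frac{s'-s}{h}\Big)^4e(s')\,ds' .
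\]
We have $h\,\partial_hN\ge N$, and $N$ runs from $0$ to $\infty$ as $h$ does. So there is a unique $r_0(s)$ with $N(s,r_0(s))=1$, and $r_0$ is $C^1$ in $(t,x)$. For $0<s<\Len$ we set
\[
r(s)=\min\{r_0(s),\,s,\,\Len-s\},\qquad b_s(s')=b\Big(\frac{s'-s}{r(s)}\Big).
\]
The function $r$ is locally Lipschitz in $(t,x)$. We call the point $s$ \emph{free} if $r(s)=r_0(s)$, and \emph{constrained} otherwise. Thus
\begin{equation}\label{mass}
r(s)\int b_s^4\,e\le1,\quad\mbox{with equality at free points.}
\end{equation}

\begin{lemma}\label{compare}
Let $\Lambda=51$. If $|s-s'|<r(s)$, then
\[
\big(b_s(s')/2\big)^4\,r(s)\le r(s')\le\Lambda r(s).
\]
If $|s-s'|\le\frac12\max\{r(s),r(s')\}$, then $\Lambda^{-1}\le r(s')/r(s)\le\Lambda$.
\end{lemma}

\begin{proof}
Let $h=(b_s(s')/2)^4r(s)$. Since $b$ is $2$-Lipschitz, $b_s\ge b_s(s')/2$ on $[s'-h,s'+h]$. So this interval lies in $[0,\Len]$, and $N(s',h)\le1$ by \eqref{mass}. Hence $r(s')\ge h$. The last claim follows by symmetry, because $b(\frac12)=\frac34$ and $(8/3)^4<\Lambda$. For the remaining upper bound we may assume $r(s')\ge2r(s)$, and then the last claim applies.
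\end{proof}

We measure the dissipation near $s$ by the scale invariant number $\omega(s)\ge0$ given by
\[
\omega(s)^2=r(s)^5\int b_s^2|\V|^2+
\begin{cases}0&\mbox{if $s$ is free,}\\ 1+(r(s)^5D)^{3/4}&\mbox{if $s$ is constrained.}\end{cases}
\]

\begin{lemma}\label{local}
Fix $s$, normalize $r(s)=1$ and write $\omega=\omega(s)$.
\begin{enumerate}
\item[(a)] $|J(s)|\lesssim1+\omega$, and $|J(s')-J(s)|\lesssim\omega\,b_s(s')^{-1/2}$ for $|s'-s|<1$.
\item[(b)] There is an absolute constant $c_0>0$ such that $\omega\le c_0$ implies $|J(s)|\ge c_0$.
\item[(c)] $|\partial_tr|\lesssim\omega+\omega^2$ at $s$, whenever this derivative exists.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) is Lemma \ref{geom}(b) on $[s-\frac12,s+\frac12]$. The second follows from
\begin{equation}\label{intV}
\Big|\int_s^{s'}|\V|\Big|\le\omega\,\Big|\int_s^{s'}b_s^{-2}\Big|^{1/2}\lesssim\omega\,b_s(s')^{-1/2}.
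\end{equation}
If $\omega<1$, then $s$ is free, and so $1\le\int b_s^4|J|\lesssim|J(s)|+\omega$. This gives (b).

For (c), let first $s$ be free. Since $\partial_hN\ge1$, we have $|\partial_tr|\le|\partial_tN|$. With $\varphi=b_s^4$, formula \eqref{eve} gives
\[
\partial_tN=\int\big(\varphi''\ip{\vk}{\V}+2\varphi'\ip{J}{\V}-\varphi|\V|^2\big)+\int\varphi'(s')\,e(s')\,\partial_t(s'-s)\,ds' .
\]
Here $|\varphi'|\lesssim b_s^3$, $|\varphi''|\lesssim b_s^2$ and $|\vk|^2\lesssim|J|\lesssim(1+\omega)b_s^{-1/2}$. So the first integral is $\lesssim\omega+\omega^2$ in absolute value. By \eqref{comm} and \eqref{intV},
\[
|\partial_t(s'-s)|\lesssim\omega(1+\omega)^{1/2}b_s(s')^{-3/4}.
\]
The second integral therefore obeys the same bound as the first, because
\[
\int b_s^{9/4}e\le\Big(\int b_s^4e\Big)^{1/2}\Big(\int b_s^{1/2}|J|\Big)^{1/2}\lesssim(1+\omega)^{1/2}.
\]
Now let $s$ be constrained, say $s=r(s)=1$. Lemma \ref{geom}(b) on $[\frac12,\frac32]$ and $\partial_sJ=-\V$ give $|J|\lesssim1+D^{1/2}$ on $[0,1]$. Hence
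\[
|\partial_tr|\le\int_0^1|\vk||\V|\lesssim1+D^{3/4}\le\omega^2.\qedhere
\]
\end{proof}

\subsection{A covering}

Fix a time and let $\gamma=10^{-4}$. Choose a maximal family of points $s_j$ such that the intervals with centre $s_j$ and radius $\gamma r_j/(4\Lambda)$ are disjoint, where $r_j=r(s_j)$. Let $U_j$ and $U_j^*$ be the open intervals with centre $s_j$ and radii $\gamma r_j$ and $r_j/2$.

By Lemma \ref{compare}, the middle halves of the $U_j$ cover $(0,\Len)$, we have $r\simeq r_j$ on $U_j^*$, and the $U_j^*$ have bounded overlap. So there is a partition of unity $\chi_j\in C_c^\infty(U_j)$ with $|\partial_s\chi_j|\lesssim r_j^{-1}$. The covering is used only to estimate integrals at a fixed time, and is never differentiated in $t$. We put
\[
\omega_j=\sup_{U_j^*}\omega,\qquad X=\frac{r^2(|f|^2+r^2)}{t},\qquad X_j=X(s_j).
\]
Note that $X\simeq X_j$ on $U_j^*$.

\begin{lemma}\label{sum}
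Let $w=g(X)$, where $g$ is positive and nondecreasing, $g(1)\le2$, and $g(\mu y)\le\mu^{1/16}g(y)$ for $\mu\ge1$. For each absolute constant $c>0$,
\begin{align}
\sum_{X_j\ge c}w(s_j)\,r_j^{-1}&\lesssim\int we+t^{-1/4},\label{sum1}\\
\sum_{X_j\ge c}w(s_j)\,r_j^{-5}\omega_j^2&\lesssim\int w|\V|^2+D+t^{-5/4}.\label{sum2}
\end{align}
Moreover $\sum_{s_j\ \mathrm{free}}r_j^{-1}\lesssim\E$.
\end{lemma}

\begin{proof}
Let $p_j\in U_j^*$ be arbitrary. We claim that for every $s'$
\begin{equation}\label{schur}
\sum_jw(s_j)\,b_{p_j}(s')^2\lesssim w(s').
\end{equation}
A term is nonzero only if $|p_j-s'|<r(p_j)$. In that case Lemma \ref{compare} gives $r_j\gtrsim r(s')$ and $b_{p_j}(s')^2\lesssim(r(s')/r_j)^{1/2}$. Also $X_j\lesssim(r_j/r(s'))^4X(s')$, so that $w(s_j)\lesssim(r_j/r(s'))^{1/4}w(s')$. Each dyadic range of values of $r_j$ contains a bounded number of such indices. Summing a geometric series gives \eqref{schur}.

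Next consider the indices with $X_j\ge c$ for which $U_j^*$ contains a constrained point. For these, $s_j$ is within distance $\lesssim r_j$ of an end of the curve. So there are boundedly many of them in each dyadic range, and $|f(s_j)|\lesssim\ell+r_j$. Since $\ell\le t^{1/4}$, we get $r_j\gtrsim t^{1/4}$ and $w(s_j)\lesssim(r_j^4/t)^{1/16}$. The sum over these indices therefore satisfies
\begin{equation}\label{bsum}
\sum w(s_j)\,r_j^{-\alpha}\lesssim t^{-\alpha/4}\qquad\mbox{for }1\le\alpha\le5 .
\end{equation}

Now \eqref{sum1} follows from \eqref{mass}, \eqref{schur} with $p_j=s_j$, and \eqref{bsum}. The last claim follows from \eqref{mass} and \eqref{schur} with $w=1$. For \eqref{sum2}, choose $p_j$ with $\omega(p_j)\ge\omega_j/2$ and use \eqref{schur}. By \eqref{bsum}, the additional terms at constrained points contribute $\lesssim t^{-5/4}+D^{3/4}t^{-5/16}\lesssim D+t^{-5/4}$.
\end{proof}

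\subsection{Smoothed fields}

Fix a smooth even function $\eta$ with $0\le\eta\le1$, supported in $(-\gamma,\gamma)$ and equal to $1$ near $0$. Define
\[
\rho(s)=\int\eta\Big(\frac{s-s'}{r(s')}\Big)ds',\qquad
\eta_s(s')=\frac{1}{\rho(s)\int_\R\eta}\;\eta\Big(\frac{s'-s}{\rho(s)}\Big),
\]
and the averaged position and force
\[
\bar f(s)=\int\eta_sf,\qquad P(s)=\int\eta_sJ .
\]
Let $s\in U_j$. By Lemma \ref{compare} and $\gamma(1+\Lambda^2)<\frac12$, these integrals involve only points of $U_j^*$, and $\rho(s)\simeq r_j$. The three fields are smooth in $s$. They and their $s$-derivatives are locally Lipschitz in $t$. They are differentiable at every time at which $\partial_tr$ exists for almost all $x$, hence at almost every time. We consider only such times.

By Lemma \ref{local}, $|P-J|\lesssim\omega_jr_j^{-2}$ on $U_j$, and there is an absolute constant $c_1\in(0,1)$ such that
\begin{equation}\label{good}
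\omega_j\le c_1\quad\Longrightarrow\quad\rho^2|P|>c_1\ \mbox{ and }\ \rho^2|J|>c_1\ \mbox{ on }U_j .
\end{equation}
Fix a smooth function $q:[0,\infty)\to(0,\infty)$ that is constant near $0$ and satisfies $q(y)=y$ for $y\ge c_1$. Set
\begin{equation}\label{defZ}
z=\frac{\rho^2}{q(\rho^2|P|)},\qquad Z=z^2P,\qquad R=\tau-eZ-\partial_s(BZ).
\end{equation}
Where $\rho^2|P|>c_1$ we have $Z=P/|P|^2$ and $z=|Z|$. On an elastica, $J$ is constant, and \eqref{key} then says that $R$ vanishes there. The next lemma makes this quantitative.

\begin{lemma}\label{fields}
Normalize $r_j=1$ and write $\omega=\omega_j$, $\hat\omega=\min\{1,\omega\}$. On $U_j$ we have $z\simeq1$, $|Z|+|\bar f-f|\lesssim1$ and
\begin{align}
|\partial_s^k\bar f|\lesssim1,\qquad|\partial_s^kz|+|\partial_s^kZ|&\lesssim\hat\omega&&(k=1,2,3),\label{F1}\\
|\partial_t\partial_s^k\bar f|+|\partial_t\partial_s^kz|+|\partial_t\partial_s^kZ|&\lesssim\omega+\omega^2&&(k=0,1),\label{F2}\\
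|\partial_tz-z^{-1}\ip{Z}{\partial_tZ}|&\lesssim\omega^2 .\label{F3}
\end{align}
Moreover
\begin{equation}\label{F4}
\Big|\int\ip{u}{R}\Big|\lesssim\hat\omega\,\|u\|_{H^1}\qquad\mbox{for all }u\in H_0^1(U_j;\R^n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mass} and Lemma \ref{local}, on $U_j^*$ we have
\begin{equation}\label{basic}
\|\vk\|_{L^2}\lesssim1,\quad\|\V\|_{L^2}\lesssim\omega,\quad|J|\lesssim1+\omega,\quad|J-J(s_j)|\lesssim\omega,\quad|\partial_tr|\lesssim\omega+\omega^2 .
\end{equation}

\emph{Space derivatives.} Derivatives of $\rho$ fall only on $\eta$, so they are bounded. Hence, for $k\le3$, the kernel $\varphi(s')=\partial_s^k\eta_s(s')$ has bounded derivatives in $s'$ and compact support in $U_j^*$. For $k\ge1$ its integral vanishes. This gives the bounds for $\bar f$, and also
\begin{equation}\label{Pk}
\partial_s^kP=\int\varphi J=\int(\varphi''\tau+3\varphi e\tau).
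\end{equation}
The second expression shows $|\partial_s^kP|\lesssim1$. For $k\ge1$ we may replace $J$ by $J-J(s_j)$ in the first, so $|\partial_s^kP|\lesssim\omega$.

It follows that $z\simeq1$, and that $z$, $Z$ and their derivatives are bounded. This proves \eqref{F1} if $\omega>c_1$. If $\omega\le c_1$, then by \eqref{good} $z$ and $Z$ are smooth functions of $P$ alone, and \eqref{F1} follows again.

\emph{Time derivatives.} By \eqref{comm} and \eqref{basic}, the speed $|\partial_t(s'-s)|$ and the total variation of $\partial_t(ds')$ on $U_j^*$ are $\lesssim\omega$. Therefore $\partial_t\partial_s^k\rho$, $\partial_t\varphi$ and $\partial_t\varphi''$ are $O(\omega+\omega^2)$. After subtracting a constant vector from $f$, we obtain \eqref{F2} for $\bar f$.

We now differentiate the last integral in \eqref{Pk}. The terms in which $\partial_t$ falls on the kernel are $O(\omega+\omega^2)$. For the other terms we use \eqref{evtau}, \eqref{eve} and
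\[
\partial_t(e\tau\,ds)=\tau\,\partial_t(e\,ds)+e\big(\partial_s\V+\ip{\vk}{\V}\tau\big)ds ,
\]
and we integrate by parts until no derivative falls on $\V$. Since $|\vk|^2+|\partial_s\vk|\lesssim|J|$, the result is
\[
\lesssim\int_{U_j^*}\Big(|\V|^2+(1+|\vk|)(1+|J|)|\V|\Big)\lesssim\omega+\omega^2 .
\]
The chain rule now gives \eqref{F2} for $z$ and $Z$.

\emph{The last two claims.} Suppose $\omega\le c_1$. By \eqref{good} and continuity, $z=|Z|$ also at nearby times, so the left-hand side of \eqref{F3} vanishes. Furthermore $|J|\simeq|P|\simeq1$, and \eqref{key} gives
\[
R=(e+\partial_sB)\Big(\frac{J}{|J|^2}-\frac{P}{|P|^2}\Big)-B\,\partial_sZ=O(\omega).
\]
This proves \eqref{F4}. If $\omega>c_1$, then \eqref{F3} follows from \eqref{F2}, and \eqref{F4} follows from \eqref{basic} and
\[
\int\ip{u}{R}=\int\big(\ip{u}{\tau-eZ}+\ip{\partial_su}{BZ}\big).\qedhere
\]
\end{proof}

\section{Weighted inequalities}\label{S4}

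Fix a smooth nondecreasing function $\vartheta:\R\to\R$ with $\vartheta(v)=0$ for $v\le0$ and $\vartheta(v)=v$ for $v\ge\log2$. For $0<\delta\le\frac1{16}$ and $(y,z,t)\in\R^n\times(0,\infty)^2$ let
\[
\Psi(y,z,t)=\exp\Big(\delta\,\vartheta\Big(\log\frac{z(|y|^2+z)}{t}\Big)\Big).
\]
We denote its partial derivatives by subscripts. Along the curve we set
\[
\xi=\frac{z(|\bar f|^2+z)}{t},\qquad\Phi=\Psi(\bar f,z,t),\qquad Q=\Psi_z(\bar f,z,t)\,\frac Zz .
\]
By Lemma \ref{fields}, $\xi\simeq X$ and $1\le\Phi\simeq(1+X)^\delta$. Since $X\to0$ at the ends of the curve, $\Phi-1$ and $Q$ have compact support in $I$, locally uniformly in time. The weighted energy and its corrector are
\[
H=\int\Phi e,\qquad K=\int\ip{Q}{R}.
\]
We put $\F=H-\E+K$. This is a locally Lipschitz function of time.

\begin{lemma}\label{mono}
We have $|K|\lesssim\delta(H+t^{-1/4})$. Moreover, there are absolute constants $\delta_0>0$ and $C_1$ such that for $\delta\le\delta_0$ and almost every $t$
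\begin{equation}\label{monoineq}
t\frac{d}{dt}(W_0+\F)\le-\frac12\,tD-\delta\int_{\{\xi\ge2\}}\Phi e+C_1\delta^{3/2}H+C_1t^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
With $a=\Phi-1-\ip{Q}{Z}$ we have
\[
\F=\int\big(ae+\ip{Q}{\tau}+\ip{\partial_sQ}{BZ}\big).
\]
We differentiate, using \eqref{diss}, \eqref{evtau}, \eqref{eve} and $\partial_sQ\,ds=\partial_xQ\,dx$. Integration by parts produces no boundary terms, and we find
\begin{equation}\label{split}
\frac{d}{dt}(W_0+\F)=-\int\Phi|\V|^2+\int\Psi_t\,e+T_1+T_2+T_3,
\end{equation}
where
\begin{align*}
T_1&=\int\Big(\ip{Q}{Z}|\V|^2+\partial_s^2a\,\ip{\vk}{\V}+2\partial_sa\,\ip{J}{\V}-\ip{\partial_sQ}{\V}+\ip{\partial_sQ}{(\partial_tB)Z}\Big),\\
T_2&=\int\Big(\ip{\partial_tQ}{R}+\ip{\partial_sQ}{B\,\partial_tZ}\Big),\\
T_3&=\int\Big(\ip{\Psi_y}{\partial_t\bar f}+\Psi_z\big(\partial_tz-z^{-1}\ip{Z}{\partial_tZ}\big)\Big)e .
\end{align*}
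The effect of the corrector is visible in $T_3$: it replaces $\partial_tz$ by the combination in \eqref{F3}.

In $T_1$ we insert \eqref{evB} and integrate by parts until no derivative falls on $\V$. Each resulting term keeps at least one derivative on $Q$. We then split $T_1$, $T_2$, $T_3$ and $K$ by means of the partition of unity $\chi_j$. An index $j$ contributes only if $\xi\ge1$ somewhere in $U_j$, and then $X_j\gtrsim1$.

Fix such an index and normalize $r_j=1$. Write $\omega=\omega_j$, $\Phi_j=\Phi(s_j)$ and $\theta=(1+|f(s_j)|)^{-1}$. On $U_j$ we have
\begin{equation}\label{theta}
\xi\simeq X_j\simeq\frac{1}{\theta^2t},\qquad\mbox{so that}\qquad\theta^2\lesssim\frac1t .
\end{equation}
The derivatives of $\log(z(|y|^2+z))$ with respect to $(y,z)$ are $O(1)$ there. They are $O(\theta)$ if at least one derivative is taken in $y$. Consequently the $(y,z)$-derivatives of $\Psi$ of orders $1$ to $4$ are $O(\delta\Phi_j)$, and they are $O(\delta\theta\Phi_j)$ if $y$ is involved.

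Furthermore $\Psi_t=-\delta t^{-1}\vartheta'(\log\xi)\Psi$, and $\vartheta'(\log\xi)$ is locally constant outside $\{1\le\xi\le2\}$. On this set $t^{-1}\simeq\theta^2$. So the first and second $(y,z)$-derivatives of $\Psi_t$ are $O(\delta\Phi_j(\theta^2+\delta/t))$.

With \eqref{F1} and \eqref{F2} we obtain on $U_j$
\begin{gather}
|Q|\lesssim\delta\Phi_j,\qquad|\partial_s^ka|+|\partial_s^kQ|\lesssim\delta\Phi_j(\hat\omega+\theta)\quad(k=1,2,3),\label{Qs}\\
\|\partial_tQ\|_{H^1(U_j)}\lesssim\delta\Phi_j\big(\omega+\omega^2+\theta^2+\delta/t\big).\label{Qt}
\end{gather}
For \eqref{Qt} we also used $\partial_s\partial_tQ=\partial_t\partial_sQ-\ip{\vk}{\V}\partial_sQ$ and $\|\ip{\vk}{\V}\|_{L^2(U_j)}\lesssim\omega(1+\omega)^{1/2}$.

Now we use \eqref{F2}--\eqref{basic}, \eqref{Qs} and \eqref{Qt}. Up to an absolute factor, the contributions of $U_j$ to $T_1$, $T_2$, $T_3$ are bounded respectively by
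\begin{gather*}
\delta\Phi_j\big[\omega^2+(\hat\omega+\theta)(1+\omega)\omega\big],\\
\delta\Phi_j\big[(\omega+\omega^2+\theta^2+\delta/t)\,\hat\omega+(\hat\omega+\theta)(\omega+\omega^2)\big],\\
\delta\Phi_j\big[\theta(\omega+\omega^2)+\omega^2\big].
\end{gather*}
We have $\hat\omega(1+\omega)\le2\omega$ and $\theta\le1$. By Young's inequality and \eqref{theta}, each of the three expressions is therefore
\[
\lesssim\delta\Phi_j\big(\omega^2+\theta\omega+\delta/t\big)\lesssim\Phi_j\big(\delta^{1/2}\omega^2+\delta^{3/2}/t\big).
\]
We undo the normalization and apply Lemma \ref{sum} with $w=(1+X)^\delta$. This gives
\begin{align*}
|T_1|+|T_2|+|T_3|&\lesssim\sum_{X_j\gtrsim1}\Phi_j\Big(\delta^{1/2}r_j^{-5}\omega_j^2+\frac{\delta^{3/2}}{t\,r_j}\Big)\\
&\lesssim\delta^{1/2}\int\Phi|\V|^2+\frac{\delta^{3/2}}{t}H+t^{-5/4}.
\end{align*}
Finally $\Psi_t\le0$ everywhere, and $\Psi_t=-\delta\Phi/t$ where $\xi\ge2$. So \eqref{split} implies \eqref{monoineq} for small $\delta$.

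By \eqref{F4} and \eqref{Qs}, the contribution of $U_j$ to $K$ is $\lesssim\delta\Phi_jr_j^{-1}$. The bound for $K$ follows from \eqref{sum1}.
\end{proof}

The negative terms in \eqref{monoineq} see only the energy in $\{\xi\ge2\}$. The next lemma recovers the rest.

\begin{lemma}\label{hardy}
We have
\[
\E\lesssim\int_{\{\xi\ge2\}}e+tD+t^{-1/4}+\ell\|J\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $\psi=\chi(\xi/A)$, where $\chi$ is a fixed cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The absolute constant $A\ge2$ will be chosen below. We write $\lesssim_A$ when constants depend on it. Since $\psi=1$ near the ends of the curve and $e=\ip{J}{\partial_sf}$,
\begin{equation}\label{H1}
\E-\int_{\{\xi\ge2\}}e\le\int\psi e\le\ell\|J\|_{L^\infty}+\int\psi|f||\V|+\int|\partial_s\psi||f||J| .
\end{equation}

If $U_j$ meets the support of $\psi$, then $X_j\lesssim A$ and
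\[
\int_{U_j}|f|^2\lesssim r_j\big(|f(s_j)|^2+r_j^2\big)=tX_jr_j^{-1}.
\]
By Lemma \ref{sum}, the sum of these terms over free points $s_j$ is $\lesssim_At\E$. For constrained points we have $r_j\lesssim_At^{1/4}$ and $|f(s_j)|\le\ell+r_j$, and each dyadic range contains boundedly many indices. Their sum is $\lesssim_At^{3/4}$. Hence
\begin{equation}\label{H2}
\int\psi|f||\V|\lesssim_A(tD)^{1/2}(\E+t^{-1/4})^{1/2}.
\end{equation}

If $U_j$ meets the support of $\partial_s\psi$, then $X_j\simeq A$. Normalize $r_j=1$ and let $\theta$ be as before. By \eqref{F1}, $|\partial_s\psi|\lesssim|\partial_s\log\xi|\lesssim\hat\omega+\theta$. Also $|f|\lesssim\theta^{-1}$ and $|J|\lesssim1+\omega$. So the contribution of $U_j$ to the last integral in \eqref{H1} is
\[
\lesssim1+\omega^2\theta^{-2}\lesssim1+At\omega^2 .
\]
We undo the normalization. Then we apply \eqref{sum1} with $w=\min\{X,A\}^{1/16}$ and \eqref{sum2} with $w=1$, and obtain
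\begin{align*}
\int|\partial_s\psi||f||J|&\lesssim\sum_{X_j\simeq A}\big(r_j^{-1}+At\,r_j^{-5}\omega_j^2\big)\\
&\lesssim A^{-1/16}\E+\int_{\{\xi\ge2\}}e+A\,(tD+t^{-1/4}).
\end{align*}
Choose $A$ so large that the first term contributes at most $\E/4$ to \eqref{H1}. Young's inequality in \eqref{H2} finishes the proof.
\end{proof}

\section{Long-time behaviour}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
The three alternatives exclude each other. We show that the solution is global and that one of them holds.

\step{First}{Global existence.}
By \eqref{diss} and \eqref{dL},
\[
\frac{d}{dt}W_0=-D-\lambda\frac{d}{dt}\Len\le\frac{\lambda^2}{2}\E .
\]
Since $|W_0-\E|\le2|\zeta|$, Gronwall's lemma bounds $\E$ on bounded time intervals. A bound on $\E$ gives a positive lower bound on the length: we have $\Len\ge\ell$, and if $\ell=0$ then $\Len\ge1/(8\E)$ by Lemma \ref{geom}(a). Proposition \ref{apriori} shows that the solution is global.

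\step{Second}{Convergence if $\liminf\Len<\infty$.}
In this case $W_\lambda$ is bounded below along a sequence of times, so it decreases to a finite limit $W_*$. Let $u=W_\lambda-W_*$. We may assume $u>0$, since otherwise the solution is eventually stationary.

Let $M=\liminf\Len+2$. At the times when $\Len\le M$, the energy $\E$ is bounded and $\Len$ is bounded away from $0$. By Lemma \ref{loj} there is $\sigma\in(0,\frac12]$ such that, at all sufficiently large times of this kind,
\begin{equation}\label{LS}
u^{1-\sigma}\le CD^{1/2},\qquad\mbox{and hence}\qquad\Big|\frac{d}{dt}\Len\Big|\le CD^{1/2}\le-C\frac{d}{dt}u^\sigma .
\end{equation}
Start from a large time at which $\Len\le M-1$ and $Cu^\sigma<1$. By \eqref{LS} the length never reaches $M$ afterwards. So \eqref{LS} holds for all large $t$, and Proposition \ref{apriori} applies with $T=\infty$.

All $s$-derivatives of $\V$ are now bounded. Interpolation and \eqref{LS} give, for every $k$ and large $t$,
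\[
\|\partial_s^k\V\|_{L^\infty}\le C_kD^{\frac{1-\sigma}{2}}\le C_kD\,u^{\sigma^2-1}.
\]
Since $D=-u'$, the right-hand side is integrable in time. We have $\partial_t\log|\partial_xf|=-\ip{\vk}{\V}$ and $\partial_x=|\partial_xf|\partial_s$. Induction on $k$ then shows that $\log|\partial_xf|$ stays bounded in $C^k(\bar I)$, and that $\|\partial_tf\|_{C^k(\bar I)}$ is integrable in time. Thus $f$ converges smoothly to a regular curve. The limit satisfies the boundary conditions and $\V=0$, so (i) holds.

From now on we assume that $\Len\to\infty$.

\step{Third}{The case $\lambda\neq0$.}
Since $\lambda\Len\le W_\lambda(f_0)+2|\zeta|$, we must have $\lambda<0$. We repeat \eqref{virial} with $J-\lambda\tau$ in place of $J$, and use Lemma \ref{geom}(b) with $h=\Len$. For large $t$ this gives
\[
(|\lambda|\E\Len)^{1/2}\le\E+|\lambda|\Len\lesssim\Len^{3/2}D^{1/2}.
\]
By \eqref{dL}, $|\frac{d}{dt}\log\Len|\lesssim|\lambda|^{-1/2}D$. Hence $\int_0^\infty D\,dt=\infty$, and (iii) holds.

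From now on $\lambda=0$.

\step{Fourth}{The tangents at the endpoints.}
Now $\E$ is bounded and $D$ is integrable in time. By Proposition \ref{apriori},
\[
\frac{d}{dt}D=\int\big(2\ip{\V}{\nabla_t^2f}-|\V|^2\ip{\vk}{\V}\big)
\]
is bounded. Therefore
\begin{equation}\label{Dpoint}
D(t)^2\le C\int_t^\infty D\,dt'\longrightarrow0 .
\end{equation}
In \eqref{Jbound} we let first $t\to\infty$ and then $h\to\infty$, and find $\|J\|_{L^\infty}\to0$.

If $\zeta\ne0$, the boundary condition gives at both ends
\[
0\le|\zeta|-|\ip{\zeta}{\tau}|\le\frac{|\vk|^2}{|\zeta|}\le\frac{2|J|}{|\zeta|}.
\]
By continuity, each of the two tangents converges to $\zeta/|\zeta|$ or to $-\zeta/|\zeta|$. So for every $\zeta$ there is a number $W_*\in\{0,\pm2|\zeta|\}$ such that
\begin{equation}\label{defu}
u:=W_0-W_*=\E+\beta,\qquad|\beta|\le C\|J\|_{L^\infty}.
\end{equation}
Since $u'=-D$ and $\liminf u\ge0$, we have $\int_t^\infty D\,dt'\le u(t)$.

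\step{Fifth}{Decay of the energy.}
Let $S=H+tD+t^{-1/4}$. From \eqref{Jbound} with $h=t^{1/4}$ we get
\begin{equation}\label{Jsmall}
|\beta|+\ell\|J\|_{L^\infty}\le Ct^{-1/4}S .
\end{equation}
Since $\Phi\le2$ on $\{\xi<2\}$, Lemma \ref{hardy} and \eqref{Jsmall} show that for large $t$
\begin{equation}\label{Sbound}
S\lesssim\int_{\{\xi\ge2\}}\Phi e+tD+t^{-1/4}.
\end{equation}
Put $G=u+\F=H+K+\beta$. By \eqref{monoineq} and \eqref{Sbound} there is an absolute constant $c>0$ with
\[
tG'\le-(c\delta-C_1\delta^{3/2})S+(C_1+1)t^{-1/4}.
\]
We now fix $\delta\le\delta_0$, an absolute constant, so small that $c\delta>C_1\delta^{3/2}$ and $|K|\le\frac14(H+t^{-1/4})$. By \eqref{Jsmall}, $G\le2S$ for large $t$. So there is an absolute constant $\varepsilon_0\in(0,\frac14)$ such that
\[
tG'\le-\varepsilon_0G+Ct^{-1/4},\qquad\mbox{and hence}\qquad G\le Ct^{-\varepsilon_0}.
\]

Since $D$ is integrable, each interval $[T/2,T]$ contains a time $t$ with $tD\le C$. If $T$ is large, then at such a time \eqref{Jsmall} gives $|\beta|\le\frac14H+Ct^{-1/4}$. Hence $H\le2G+Ct^{-1/4}$ and $u\le H+|\beta|\le Ct^{-\varepsilon_0}$. As $u$ is nonincreasing, we conclude that
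\begin{equation}\label{udecay}
\int_t^\infty D\,dt'\le u(t)\le Ct^{-\varepsilon_0}\qquad\mbox{for all }t\ge1 .
\end{equation}
By \eqref{Dpoint}, $D\le Ct^{-\varepsilon_0/2}$. Set $\varepsilon_1=\varepsilon_0/5$ and use \eqref{Jbound} with $h=t^{\varepsilon_1/2}$. This gives $|\beta|\le Ct^{-\varepsilon_1}+Ct^{-\varepsilon_1/2}\E$. Together with \eqref{defu} and \eqref{udecay} it yields
\begin{equation}\label{Edecay}
\E\le Ct^{-\varepsilon_1}.
\end{equation}

\step{Sixth}{Curvature and length.}
All derivatives of $\vk$ are bounded. Interpolation on arcs of length $1$ therefore gives $\|\partial_s^k\vk\|_{L^\infty}\le C_k\|\vk\|_{L^2}^{1/2}\le C_kt^{-\varepsilon_1/4}$. By Lemma \ref{geom}(a), $\Len\ge C^{-1}t^{\varepsilon_1}$. By \eqref{dL}, \eqref{udecay} and \eqref{Edecay},
\begin{equation}\label{dyadic}
\int_t^{2t}|\Len'|\,dt'\le\Big(2\int_t^{2t}\E\,dt'\Big)^{1/2}\Big(\int_t^{2t}D\,dt'\Big)^{1/2}\le Ct^{\frac12-\varepsilon_1}.
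\end{equation}
Summing over dyadic intervals we get $\Len\le Ct^{\frac12-\varepsilon_1}$.

\step{Seventh}{The size of the curve.}
Fix $t_0\ge1$ such that $\Len\ge C_0\ell$ and $\|J\|_{L^\infty}\le1$ for $t\ge t_0$. For large $T$ let $\mu=T^{\frac13-\frac{\varepsilon_1}{6}}$. We use \eqref{Jbound} with $h=t^{\frac13-\frac{2\varepsilon_1}{3}}$, then \eqref{Edecay} and the Cauchy--Schwarz inequality in time. This gives
\begin{equation}\label{intJ}
\int_{t_0}^T\|J\|_{L^\infty}\,dt\le CT^{\frac23-\frac{\varepsilon_1}{3}}=C\mu^2 .
\end{equation}

Let $\psi=\chi(|f|/\mu)$, where now $\chi\ge1$ is smooth, $\chi=1$ on $[0,1]$ and $\chi(y)=\exp y$ for $y\ge2$. Then $\psi=1$ near the ends of the curve, and
\[
|\partial_t\psi|\lesssim\mu^{-1}\psi|\V|,\qquad|\partial_s\psi|\lesssim\mu^{-1}\psi,\qquad|\partial_s^2\psi|\lesssim(\mu^{-1}|\vk|+\mu^{-2})\psi .
\]
Put $Y=W_0+2|\zeta|+1+\int(\psi-1)e$, so that $Y\ge1+\int\psi e$. By \eqref{diss} and \eqref{eve},
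\[
Y'\le-\frac12\int\psi|\V|^2+C\mu^{-2}\int\psi|J|^2+C\mu^{-4}Y .
\]
From $\partial_s\vk=J-3e\tau$ we get $|J|^2=\partial_s\ip{\vk}{J}+\ip{\vk}{\V}+3e^2$. We multiply by $\psi$ and integrate by parts. The boundary terms are $\lesssim\|J\|_{L^\infty}^{3/2}\le\|J\|_{L^\infty}$, so
\[
\int\psi|J|^2\lesssim\big(\|J\|_{L^\infty}+\mu^{-2}\big)Y+\int\psi|\vk||\V| .
\]
It follows that $Y'\le C(\mu^{-2}\|J\|_{L^\infty}+\mu^{-4})Y$. By \eqref{intJ} and $T\le\mu^4$, we obtain $Y(T)\le C$ with $C$ independent of $T$.

Suppose that $M=\max|f(T,\cdot)|\ge4\mu$. Take an arc of length $M/2$ starting at a point where the maximum is attained, and let $\alpha$ be its total curvature. At the starting point $\tau\perp f$, and the chord of the arc differs from $\frac M2\tau$ by at most $\frac M2\alpha$. At the other end $|f|\le M$. This forces $\alpha\ge1$ or $(1-\alpha)^2\le4\alpha$, and so $\alpha\ge\frac16$. The arc thus carries energy at least $1/(36M)$, and $|f|\ge M/2$ along it. Hence $\exp(M/(2\mu))\le CM$, which implies $M\le C\mu\log\mu$.

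This proves \eqref{decay} and \eqref{growth} with $\varepsilon=\varepsilon_1/7$. So (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
We regard the curve as a periodic function of $s\in\R$ and set $r=r_0$. Fenchel's theorem gives $\E\Len\ge2\pi^2$. So $N(s,\Len)\ge(\frac34)^4\E\Len>1$, that is, $r<\Len$. We choose the covering to be periodic, and take sums over $j$ and integrals over the whole curve on one period.

Sections \ref{S3} and \ref{S4} now apply with $\ell=0$ and $W_0=\E$. All points are free. Hence the terms $t^{-1/4}$ and $t^{-5/4}$, which came only from constrained points, are absent. As in the Fifth Step, we can fix an absolute $\delta$ such that $G=\E+\F=H+K$ satisfies
\[
\tfrac12H\le G\le2H,\qquad tG'\le-\varepsilon_0G
\]
for almost every $t>0$.

We scale so that $\Len_0=1$ and put the origin on the initial curve. Then $r,|f|\le1$ initially. We may therefore start the clock at an absolute time $t_0\ge1$ for which $\xi\le1$ on the initial curve. Then $G(t_0)=\E_0$, and $\E\le H\le2\E_0(t/t_0)^{-\varepsilon_0}$. The first inequality in \eqref{dyadic} gives $\Len\lesssim1+\E_0t^{\frac12-\varepsilon_0}$, and $\E_0\ge1$. Undoing the time shift and the scaling, we obtain the first two claims. The last claim is proved as in the Seventh Step, where now no boundary terms occur.
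\end{proof}

\begin{rem}\label{remex}
Let $\lambda=0$, and let $f_\pm$ and $\zeta$ be arbitrary. Put $\Len_*=C_0\ell+1$. By Lemma \ref{geom}, no critical point has length $\ge\Len_*$, and every curve of length $\Len_*$ joining $f_-$ to $f_+$ has $W_0\ge1/(8\Len_*)-2|\zeta|$. So alternative (ii) holds whenever
\[
\Len(f_0)>\Len_*\qquad\mbox{and}\qquad W_0(f_0)<\frac{1}{8\Len_*}-2|\zeta| .
\]
A similar energy barrier is used in \cite{HSW} for the area-constrained flow. To find such data, take a very large loop which is straight near its ends, with $\tau(0)=-\zeta/|\zeta|$ and $\tau(1)=\zeta/|\zeta|$ if $\zeta\ne0$. It satisfies the compatibility conditions, it has $W_0=\E-2|\zeta|$, and $\E$ can be made as small as we like.
\end{rem}

\begin{rem}\label{remsharp}
Suppose that in alternative (ii), or in Theorem \ref{closed}, the total curvature $\int|\vk|$ stays bounded. Then $\Len=O(t^{1/4})$. Indeed, with $m=\|J\|_{L^\infty}$ we have $\E\le Cm^{1/2}$. Choosing $h$ in \eqref{Jbound} to be a large multiple of $m^{-1/2}$, we get $m\le CD^{2/5}$. Hence $u\le CD^{1/5}$, where $u=\E$ for closed curves. Since $u'=-D$, this gives $u\le Ct^{-1/4}$. Finally $|\Len'|\le CD^{3/5}$ by \eqref{dL}, and H\"older's inequality yields $\int_t^{2t}|\Len'|\,dt'\le Ct^{2/5}u(t)^{3/5}\le Ct^{1/4}$. We do not know whether the total curvature is always bounded.
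\end{rem}

\appendix
\section{A gradient inequality}

We use \L ojasiewicz's inequality \cite{Loj} in the following form. Let $w$ be a real analytic function on a finite-dimensional analytic Riemannian manifold, let $\mathcal{K}$ be a compact subset, and let $W_*\in\R$. Then there are $\sigma\in(0,\frac12]$ and $c,C>0$ such that $|w-W_*|^{1-\sigma}\le C|dw|$ on $\mathcal{K}\cap\{|w-W_*|\le2c\}$.

\begin{lemma}\label{loj}
Let $\lambda,W_*\in\R$, $f_\pm,\zeta\in\R^n$ and $M\ge1$ be given. There are $\sigma\in(0,\frac12]$ and $c,C>0$ such that
\[
|W_\lambda-W_*|^{1-\sigma}\le CD^{1/2}
\]
for every smooth regular curve that satisfies the boundary conditions in \eqref{flow}, $M^{-1}\le\Len\le M$ and $|W_\lambda-W_*|\le c$.
\end{lemma}

\begin{proof}
We compare the curve with an elastica having the same data at $s=0$. For $p=(\nu,F,l)\in\mathbb{S}^{n-1}\times\R^n\times(0,\infty)$ let $\tau_p:\R\to\mathbb{S}^{n-1}$ solve the pendulum equation
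\begin{equation}\label{ode}
\tau''+|\tau'|^2\tau=F-\ip{F}{\tau}\tau,\qquad\tau(0)=\nu,\quad\tau'(0)=\zeta-\ip{\zeta}{\nu}\nu .
\end{equation}
The quantity $g_1=\ip{F}{\tau_p}-\frac12|\tau_p'|^2+\lambda$ does not depend on $s$. So the solution is global, and it is analytic in $(p,s)$. Define
\[
\mathcal{A}(\tau,F,l)=\int_0^l\Big(\frac12|\tau'|^2+\lambda+\ip{F}{\tau}\Big)ds-[\ip{\zeta}{\tau}]_0^l-\ip{F}{f_+-f_-}
\]
and $w(p)=\mathcal{A}(\tau_p,F,l)$. The function $w$ is analytic. The defects in the boundary conditions at $s=l$ are
\[
g_2=\big(\tau_p'-\zeta+\ip{\zeta}{\tau_p}\tau_p\big)(l),\qquad g_3=\int_0^l\tau_p\,ds-(f_+-f_-).
\]
Let a dot denote the derivative along a path of parameters. Since $\dot\tau_p\perp\tau_p$, integration by parts and \eqref{ode} give
\[
\dot w=g_1\dot l+\ip{g_2}{\dot\tau_p(l)+\dot l\,\tau_p'(l)}+\ip{g_3}{\dot F}.
\]
Hence $|dw|\le C(|g_1|+|g_2|+|g_3|)$ on compact sets.

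Now let $f$ be as in the statement, with $c\le1$. Then $\E$ is bounded, and we may assume that $D$ is small. Take $p=(\tau(0),\,J(0)-\lambda\tau(0),\,\Len)$. By Lemma \ref{geom}(b), $|J|$ is bounded and $p$ lies in a fixed compact set. Also $g_1=0$, because $\ip{J}{\tau}=e$.

The tangent $\tau$ of $f$ solves \eqref{ode} with $J-\lambda\tau$ in place of $F$, and $|J-\lambda\tau-F|\le(\Len D)^{1/2}$. By Gronwall's lemma, $v=\tau-\tau_p$ satisfies $\|v\|_{C^1}\le CD^{1/2}$. Since $f$ satisfies the boundary conditions, $|g_2|+|g_3|\le CD^{1/2}$. Therefore $|dw(p)|\le CD^{1/2}$.

Finally $W_\lambda(f)=\mathcal{A}(\tau,F,l)$ and $v(0)=0$, so
\[
W_\lambda(f)-w(p)=\int_0^l\Big(\frac12|v'|^2+\ip{F-\tau_p''}{v}\Big)ds+\ip{\tau_p'(l)-\zeta}{v(l)} .
\]
The vector $F-\tau_p''$ is parallel to $\tau_p$, and $\tau_p'(l)-\zeta-g_2$ is parallel to $\tau_p(l)$. Moreover $\ip{\tau_p}{v}=-\frac12|v|^2$. It follows that $|W_\lambda(f)-w(p)|\le CD$. \L ojasiewicz's inequality for $w$ now gives
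\[
|W_\lambda(f)-W_*|^{1-\sigma}\le C|dw(p)|+CD^{1-\sigma}\le CD^{1/2}.\qedhere
\]
\end{proof}

\end{document}
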